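\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Sym}{\mathfrak{S}}
\newcommand{\aSym}{\tilde{\mathfrak{S}}}

\begin{document}

\title[Smoothness in affine type $\tilde{A}$]{A direct proof of the smoothness
criterion for Schubert varieties of affine type $\tilde{A}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
    We give a short proof of a theorem of Richmond and Slofstra: for a Schubert
    variety in the full flag variety of affine type $\tilde{A}$, smoothness is
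    equivalent to avoidance of $3412$ and $4231$, and to being an iterated
    fibre bundle of Grassmannians. We read off the bundle structure from
    inclusions between lattices, and we detect the singular cases on the fixed
    locus of a one-dimensional torus. The proof does not use Billey--Postnikov
    decompositions, the Billey--Crites classification, or the corresponding
    theorems in finite type.
\end{abstract}
\maketitle

\section{Introduction}

Let $X$ be a complex full flag variety of finite type $A$ or affine type
$\tilde{A}$, with Weyl group $W$. Each $w \in W$ indexes a Schubert variety
$X(w) \subseteq X$, and a basic problem is to decide from $w$ whether this
variety is smooth. In finite type, where $W$ is a symmetric group $\Sym_n$,
there are two classical answers. Lakshmibai and Sandhya identified the smooth
Schubert varieties as those for which $w$ avoids the patterns $3412$ and $4231$
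\cite{LS90}, while Ryan and Wolper identified them as those which are towers of
Grassmannian bundles \cite{Ry87,Wo89}. Gasharov and Reiner later studied these
varieties through the inclusions between subspaces that define them \cite{GR02}.

In affine type, $W$ is the group $\aSym_n$ of affine permutations, and patterns
are sought in the infinite word $\cdots w(0)\,w(1)\,w(2) \cdots$. Billey and
Crites classified the rationally smooth Schubert varieties in this setting
\cite{BC12}. Using work of Billey and Mitchell \cite{BM10}, they deduced that
smoothness forces $w$ to avoid $3412$ and $4231$, and they conjectured the
converse. Richmond and Slofstra proved the conjecture, along with an affine form
of the Ryan--Wolper theorem \cite{RS18}. Their proof quotes \cite{BC12} for the
necessity of pattern avoidance. For sufficiency, it extracts from \cite{BC12} a
Billey--Postnikov (BP) decomposition of $w$ or $w^{-1}$, and transfers it to $w$
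using either finite-type results \cite{RS16} or staircase diagrams \cite{RS17}.
The decomposition is then turned into a fibre bundle by a theorem of
\cite{RS16}, and the fibres are identified using Peterson's theorem \cite{CK03}.
A survey of BP decompositions can be found in \cite{OR24}.

Our aim is to prove the same theorem directly, in both directions:
\begin{thm}[\cite{RS18}, Theorem 1.1]\label{T:main}
    For $n \geq 2$ and $w \in \aSym_n$, the following three conditions are
    equivalent:
    \begin{enumerate}[(a)]
        \item The Schubert variety $X(w)$ is smooth.
        \item Neither $3412$ nor $4231$ occurs as a pattern in $w$.
        \item $X(w)$ is an iterated fibre bundle of Grassmannians of finite
            type $A$.
    \end{enumerate}
\end{thm}
Condition (c) means that $X(w)$ maps to a point by a finite sequence of
Zariski-locally trivial fibre bundles, each having an ordinary Grassmannian as
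its fibre. In our proof, each map forgets one lattice of a periodic chain, and
is the Grassmann bundle of an explicit vector bundle. The same argument recovers
the version for partial flag varieties given in \cite{RS18}:
\begin{cor}\label{C:partial}
    A Schubert variety in any partial flag variety of type $\tilde{A}$ is smooth
    precisely when it is an iterated fibre bundle of Grassmannians of finite
    type $A$.
\end{cor}

To show that (b) implies (c), we enlarge $X(w)$ to the variety $Y$ cut out by
inclusion conditions alone. The two patterns then have separate roles. Avoiding
$3412$ makes $Y$ a tower of Grassmann bundles, and avoiding $4231$ makes the
irreducible variety $Y$ equal to $X(w)$. The variety $Y$ is the affine analogue
of the varieties defined by inclusions in \cite{GR02}, and of the right hull of a
permutation in \cite{Sj07}. Building a flag one subspace at a time goes back to
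\cite{Ry87,Wo89}. What we add is a rule for choosing the subspace which works on
a cycle and never requires passing to $w^{-1}$.

To show that (a) implies (b), we restrict to the fixed locus of a torus. This
idea is due to Billey and Braden in finite type \cite{BB03}. We combine it with
the familiar count of tangent vectors by reflections \cite{LS84,Ca94}, and with
one tangent vector of imaginary weight, a kind of vector used in the affine
Grassmannian by Kuttler and Lakshmibai \cite{KL09}. The entries of an affine
pattern may be congruent modulo $n$, and the main point is that this produces
only two new obstructions, one in $\aSym_2$ and one in $\aSym_3$.

Apart from the basic description of affine permutations and Schubert cells, the
only result we quote is the smoothness of torus fixed loci. We do not revisit
the enumeration or the results on rational smoothness in \cite{RS18}.
Section \ref{S:inclusions} fixes notation and constructs the fibre bundles.
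Section \ref{S:flattenings} treats the singular case, and ends with the proofs of
Theorem \ref{T:main} and Corollary \ref{C:partial}.

\section{Inclusion conditions in affine type $\tilde{A}$}\label{S:inclusions}

From now on $W = \aSym_n$ is the group of bijections $w : \Z \to \Z$ with
$w(k+n) = w(k)+n$ and $\sum_{k=1}^n (w(k)-k) = 0$. We sometimes write
$w = [w(1),\ldots,w(n)]$, and all congruences are modulo $n$. For
$k \not\equiv l$, the reflection $r_{kl}$ exchanges $k+jn$ with $l+jn$ for every
$j$, and the simple reflections are $s_i := r_{i,i+1}$. An \emph{inversion} of
$w$ is a pair $(k,l)$ with $k<l$ and $w(k)>w(l)$; note that then
$k \not\equiv l$. We always count pairs up to the translation
$(k,l) \mapsto (k+n,l+n)$. The length $\ell(w)$ is the number of inversions, and
Bruhat order is generated by the relations $w r_{kl} < w$, where $(k,l)$ is an
inversion of $w$ \cite[Section 8.3]{BjB05}.

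Let $V = \C((t))^n$, and extend its standard basis $e_1,\ldots,e_n$ to all
integer indices by $e_{k-n} = t e_k$. Let $E^w_i$ be the $t$-adic closure of the
$\C$-span of $\{e_{w(k)} : k \leq i\}$, and write $E_i$ when $w$ is the identity.
A $\C$-subspace $L \subset V$ has \emph{index} $i$ if $E_{-c} \subseteq L$ and
$\dim L/E_{-c} = i+c$ for all large $c$. For instance, $E^w_i$ has index $i$.

Call $I \subseteq \Z$ \emph{periodic} if $I+n = I$. The partial flag variety
$X_I$ consists of the increasing chains $(L_i)_{i \in I}$ in which $L_i$ has
index $i$ and $L_{i-n} = tL_i$. The full flag variety is $X = X_{\Z}$, and
$X_\emptyset$ is a point. Let $B \subset GL_n(\C((t)))$ be the stabilizer of the
chain $(E_i)$. Then $X$ is the disjoint union of the cells
$BE^w \cong \C^{\ell(w)}$, and the closure $X(w)$ of $BE^w$ is the union of the
cells $BE^v$ with $v \leq w$. It is a closed subvariety of a finite product of
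ordinary Grassmannians. See \cite[Section 1]{Ma02} or
\cite[Chapter XIII]{Ku02} for this model. All varieties carry their reduced
structure.

Fix $w \in W$, and set
\begin{equation*}
    a_i := \min_{k>i} w(k) - 1 \qquad\text{and}\qquad b_i := \max_{k \leq i} w(k).
\end{equation*}
Both sequences are weakly increasing, with $a_{i+n} = a_i+n$ and
$b_{i+n} = b_i+n$. We have $E_{a_i} \subseteq E^w_i \subseteq E_{b_i}$, and so
$a_i \leq i \leq b_i$. For periodic $I$, define the $B$-stable projective variety
\begin{equation*}
    Y_I := \{ (L_i) \in X_I \ : \ E_{a_i} \subseteq L_i \subseteq E_{b_i}
        \text{ for all } i \in I \}.
\end{equation*}

\begin{defn}
    A pair of integers $i<j$ is \emph{crossed} if $a_i < a_j < b_i < b_j$. A
    \emph{gap} of a periodic set $I$ is a pair of consecutive elements of $I$,
    and $I$ is \emph{uncrossed} if none of its gaps is crossed.
\end{defn}

The pattern $3412$ enters the construction only through the next lemma.
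\begin{lemma}\label{L:crossed}
    Suppose $w$ avoids $3412$. A pair $i<j$ is not crossed if either
    \begin{enumerate}[(1)]
        \item $w(i+1) > w(i+2) > \cdots > w(j)$, or
        \item $a_i = a_k$ and $b_k = b_j$ for some $k$.
    \end{enumerate}
    In particular, $\Z$ is uncrossed.
\end{lemma}
\begin{proof}
    Suppose the pair is crossed. Since $a_i<a_j$ and $b_i<b_j$, the values
    $a_i+1$ and $b_j$ both occur in $w$ at positions in $\{i+1,\ldots,j\}$. The
    value $b_i$ occurs at a position $\leq i$ and the value $a_j+1$ at a position
    $>j$. These last two values are therefore different, and
    \begin{equation*}
        a_i+1 < a_j+1 < b_i < b_j.
    \end{equation*}
    Under either hypothesis, $b_j$ occurs to the left of $a_i+1$. This is clear
    for (1). For (2), the value $b_j = b_k$ occurs at a position $\leq k$, and
    $a_i+1 = a_k+1$ at a position $>k$. Hence $b_i,\ b_j,\ a_i+1,\ a_j+1$ is an
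    occurrence of $3412$, a contradiction. The last claim is (1) with $j=i+1$.
\end{proof}

\begin{prop}\label{P:forget}
    Suppose $w$ avoids $3412$, and let $I$ be a non-empty uncrossed periodic
    set. Then there is $i \in I$ such that $I' := I \setminus (i+n\Z)$ is
    uncrossed and the projection $Y_I \to Y_{I'}$ is the Grassmann bundle of a
    vector bundle.
\end{prop}
\begin{proof}
    Because $I$ is uncrossed, each gap $(i,j)$ satisfies at least one of
    \begin{equation*}
        \text{(A)}\ \ a_i = a_j \text{ or } b_i \leq a_j, \qquad\qquad
        \text{(B)}\ \ b_i = b_j \text{ or } b_i \leq a_j.
    \end{equation*}
    A gap with $b_i<b_j$ must satisfy (A), and a gap with $a_i<a_j$ must satisfy
    (B). By periodicity, both kinds occur arbitrarily far to the right. Start at
    a gap satisfying (A), and move right to the first later gap satisfying (B).
    This gives consecutive elements $h<i<j$ of $I$ such that $(h,i)$ satisfies
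    (A) and $(i,j)$ satisfies (B). We show that this $i$ works.

    Any gap of $I'$ which is not a gap of $I$ is a translate of $(h,j)$. If
    $b_h \leq a_i$ or $b_i \leq a_j$, then $b_h \leq a_j$, so $(h,j)$ is not
    crossed. Otherwise $a_h = a_i$ and $b_i = b_j$, and $(h,j)$ is not crossed by
    Lemma \ref{L:crossed}(2). Thus $I'$ is uncrossed.

    Given a point of $Y_{I'}$, put
    \begin{equation*}
        M := \begin{cases} L_h & \text{if } a_h = a_i, \\
                           E_{a_i} & \text{otherwise,} \end{cases}
        \qquad\qquad
        N := \begin{cases} L_j & \text{if } b_i = b_j, \\
                           E_{b_i} & \text{otherwise.} \end{cases}
    \end{equation*}
    We claim that $M \subseteq N$, and that extending the point to $Y_I$ amounts
    to choosing any subspace $L_i$ of index $i$ with
    $M \subseteq L_i \subseteq N$.

    If $I' \neq \emptyset$, then $h,j \in I'$. Condition (A) and the inclusions
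    $E_{a_h} \subseteq L_h \subseteq E_{b_h}$ give $M = L_h + E_{a_i}$.
    Likewise (B) gives $N = L_j \cap E_{b_i}$. Both $L_h$ and $E_{a_i}$ lie in
    both $L_j$ and $E_{b_i}$, so the claim follows. If $I' = \emptyset$, then
    $h = i-n$ and $j = i+n$, so $M = E_{a_i}$ and $N = E_{b_i}$. Now (A) says that
    $b_i - n \leq a_i$. Hence $tN \subseteq M$, the one remaining condition
    $tL_i \subseteq L_i$ is automatic, and the claim holds again.

    The indices of $M$ and $N$ are constant on $Y_{I'}$, the first at most $i$
    and the second at least $i$. So $N/M$ is a vector bundle on $Y_{I'}$, a
    subquotient of the trivial bundle with fibre $E_{b_i}/E_{a_i}$, and the claim
    identifies $Y_I$ with one of its Grassmann bundles.
\end{proof}

Grassmann bundles are Zariski-locally trivial, so applying Proposition
\ref{P:forget} until $I$ is empty gives:
\begin{cor}\label{C:tower}
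    If $w$ avoids $3412$ and $I$ is an uncrossed periodic set, then $Y_I$ is an
    iterated fibre bundle of Grassmannians. In particular, $Y_\Z$ is such a
    bundle, and hence is irreducible.
\end{cor}

We now bring in the second pattern.
\begin{prop}\label{P:equal}
    If $w$ avoids $3412$ and $4231$, then $X(w) = Y_\Z$.
\end{prop}
\begin{proof}
    The variety $Y_\Z$ is closed and irreducible, is a finite union of cells, and
    contains $E^w$. So $Y_\Z = X(v)$ for some $v \geq w$. If $v \neq w$, then
    there are $k<l$ with $w(k)<w(l)$ such that $w' := w r_{kl} \leq v$, and hence
    $E^{w'} \in Y_\Z$. The inclusions $E^{w'}_k \subseteq E_{b_k}$ and
    $E_{a_{l-1}} \subseteq E^{w'}_{l-1}$ give
    \begin{equation*}
        w(l) = w'(k) \leq b_k \qquad\text{and}\qquad w(k) = w'(l) > a_{l-1}.
    \end{equation*}
    In other words, $w(k') \geq w(l)$ for some $k' \leq k$, and
    $w(l') \leq w(k)$ for some $l' \geq l$. Since $w(k)<w(l)$, we have $k'<k$ and
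    $l'>l$. Then $w(k'),\ w(k),\ w(l),\ w(l')$ is an occurrence of $4231$, a
    contradiction.
\end{proof}

\begin{example}
    The element $w = [8,3,1,0,4,5] \in \aSym_6$, taken from \cite{BC12}, has
    length $10$ and avoids both patterns. Here
    \begin{equation*}
        (a_0,\ldots,a_6) = (-1,-1,-1,-1,3,4,5), \qquad
        (b_0,\ldots,b_6) = (2,8,8,8,8,8,8),
    \end{equation*}
    and we can forget $L_1,\ldots,L_6$ in that order. In reverse, a point of
    $X(w)$ is built by choosing $E_5 \subset L_6 \subset E_8$, then
    $E_4 \subset L_5 \subset L_6$, then $E_3 \subset L_4 \subset L_5$, and
    finally $tL_6 \subset L_i \subset L_{i+1}$ for $i=3,2,1$. The fibres are
    $\PP^2$, $\PP^1$, $\PP^1$, $\PP^3$, $\PP^2$ and $\PP^1$.
\end{example}

\section{Flattenings and singular Schubert varieties}\label{S:flattenings}

It remains to show that each pattern forces a singularity. We use the following
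standard fact.
\begin{thm}[\cite{Iv72}; \cite{CGP15}, Proposition A.8.10]\label{T:fixed}
    If $\C^*$ acts on a smooth variety $Z$, then the fixed locus is smooth, and
    its tangent space at a point $p$ is $(T_pZ)^{\C^*}$. In particular,
    $\dim (T_pZ)^{\C^*}$ is constant on each connected component of the fixed
    locus.
\end{thm}

Write $T_vX(w)$ for the tangent space of $X(w)$ at $E^v$. As in any product of
Grassmannians, a tangent vector is a family of linear maps
$E^v_i \to V/E^v_i$. Let $\xi^v_{kl}$ be the $\C((t))$-linear endomorphism of $V$
which sends $e_{v(k)}$ to $e_{v(l)}$ and kills $e_{v(j)}$ for $j \not\equiv k$.
It induces such a family, which we also denote by $\xi^v_{kl}$. The families with
$k<l$, taken up to translation, are linearly independent.

If $k<l$, $k \not\equiv l$ and $v' = v r_{kl}$, then
\begin{equation*}
    (1 + c\,\xi^v_{kl})\,E^v = (1 + c^{-1}\xi^{v'}_{kl})\,E^{v'}
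        \qquad\text{for all } c \in \C^*.
\end{equation*}
These points, together with $E^v$ and $E^{v'}$, form a connected curve
$C^v_{kl}$. The left-hand operator lies in $B$ if $(k,l)$ is an inversion of $v$,
and the right-hand operator lies in $B$ otherwise. Since the open cell of $X(w)$
is smooth of dimension $\ell(w)$, we obtain:
\begin{enumerate}[(T1)]
    \item If $v \leq w$ and $vr_{kl} \leq w$, then $C^v_{kl} \subseteq X(w)$ and
        $\xi^v_{kl} \in T_vX(w)$.
    \item The vectors $\xi^w_{kl}$, for the inversions $(k,l)$ of $w$, are a
        basis of $T_wX(w)$.
\end{enumerate}

Next, let $P \subseteq \Z$ be either a set of $m \geq 2$ pairwise incongruent
integers, or a union of $m \geq 2$ residue classes. Let $W_P$ be the group
generated by the reflections $r_{kl}$ with $k,l \in P$. Numbering the elements of
$P$ consecutively identifies $W_P$ with $\Sym_m$ in the first case and with
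$\aSym_m$ in the second. Let $\ell_P$ and $\leq_P$ be the resulting length
function and Bruhat order.

Write $w = xu$, where $x$ has minimal length in $wW_P$ and $u \in W_P$. By
minimality, $x$ is increasing on $P$, so $xy$ and $y$ have the same inversions in
$P$ for every $y \in W_P$. It follows that $y \leq_P u$ implies $xy \leq w$, and
that $\ell_P(u)$ is the number of inversions of $w$ in $P$. The element $u$
records the relative order of the values of $w$ on $P$, and is called the
\emph{flattening} of $w$ at $P$.

\begin{prop}\label{P:flatten}
    Suppose $X(w)$ is smooth, and let $u$ be the flattening of $w$ at $P$.
    \begin{enumerate}[(1)]
        \item At most $\ell_P(u)$ reflections $r \in W_P$ satisfy $r \leq_P u$.
        \item If $P$ is a union of two residue classes, then $\ell_P(u) \leq 2$.
    \end{enumerate}
\end{prop}
\begin{proof}
    Choose representatives for the $n$ residue classes, with $m$ of them in $P$.
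    Let $\lambda$ be $0$ on these $m$, and take the values $1,\ldots,n-m$ on the
    others. Extend $\lambda$ to $\Z$ by $\lambda(k+n) = \lambda(k)+d$, where
    $d = n$ if $P$ is finite and $d=0$ otherwise. For $k \not\equiv l$, we then
    have $\lambda(k) = \lambda(l)$ exactly when some translate of $(k,l)$ lies in
    $P$. In particular, $\lambda$ is $W_P$-invariant.

    Let $z \in \C^*$ act on $V$ by $e_{w(k)} \mapsto z^{\lambda(k)} e_{w(k)}$.
    This is a diagonal matrix composed with the substitution
    $t \mapsto z^{-d}t$. It normalizes $B$ and fixes every $E^v$, so it acts on
    $X(w)$. For $v \in wW_P$, the operator $\xi^v_{kl}$ has weight
    $\lambda(l)-\lambda(k)$. Hence (T2) shows that $(T_wX(w))^{\C^*}$ has
    dimension $\ell_P(u)$.

    We can pass from $w = xu$ down to $x$ by steps $v \mapsto vr_{kl}$ in which
    $(k,l)$ is an inversion of $v$ in $P$. The corresponding curves $C^v_{kl}$ lie
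    in $X(w)$ by (T1), and are fixed pointwise because $\xi^v_{kl}$ has weight
    zero. So $E^w$ and $E^x$ lie in the same connected component of the fixed
    locus, and by Theorem \ref{T:fixed} the space
    \begin{equation*}
        U := (T_xX(w))^{\C^*}
    \end{equation*}
    has dimension $\ell_P(u)$. Each reflection $r_{kl} \leq_P u$, with $k<l$ in
    $P$, satisfies $xr_{kl} \leq w$, and so gives a vector $\xi^x_{kl} \in U$ by
    (T1). These vectors are independent, which proves (1).

    For (2), suppose that $\ell_P(u) \geq 3$. The group $W_P$ is infinite
    dihedral. It has two elements of each positive length, its reflections are
    the elements of odd length, and every element shorter than $u$ lies below
    $u$. Thus exactly $\ell_P(u)$ reflections lie below $u$, and the vectors just
    found form a basis of $U$. One of these reflections has length three, and so
    is $r_{kl}$ for some $k,l \in P$ with $k+n < l < k+2n$.

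    Let $\eta := \xi^x_{l,k+n}$, so that $\eta^2 = 0$. The operator $1+\eta$ lies
    in $B$ because $x(k+n)<x(l)$, fixes $E^x$ because $k+n<l$, and commutes with
    $\C^*$ because $\eta$ has weight zero. It therefore preserves $U$, and $U$
    contains
    \begin{equation*}
        (1+\eta)\,\xi^x_{kl}\,(1-\eta)
            = \xi^x_{kl} + \xi^x_{k,k+n} - \xi^x_{l,l+n} - \xi^x_{l,k+2n}.
    \end{equation*}
    This vector involves $\xi^x_{k,k+n}$, whereas every vector in our basis has
    incongruent indices. This contradiction proves (2).
\end{proof}

\begin{prop}\label{P:necessary}
    If $X(w)$ is smooth, then $w$ avoids $3412$ and $4231$.
\end{prop}
\begin{proof}
    By Proposition \ref{P:flatten}(2),
    \begin{equation}\label{E:two}
        \text{$w$ has at most two inversions between any two residue classes.}
    \end{equation}
    Suppose that one of the patterns occurs at positions $k_1<k_2<k_3<k_4$.

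    If the positions are pairwise incongruent, flatten at
    $P = \{k_1,k_2,k_3,k_4\}$. The element $4231 = s_1s_2s_3s_2s_1$ has length
    five and lies above all six reflections of $\Sym_4$. The element
    $3412 = s_2s_1s_3s_2$ has length four and lies above the five reflections
    $s_1$, $s_2$, $s_3$, $s_2s_1s_2$ and $s_2s_3s_2$. Both contradict Proposition
    \ref{P:flatten}(1). So two of the positions are congruent, and these two do
    not form an inversion.

    If the pattern is $4231$, this means that $k_2 \equiv k_3$. Then $k_4-k_1>n$
    and $w(k_1)-w(k_4)>n$, so $(k_1,k_4-n)$, $(k_1,k_4)$ and $(k_1,k_4+n)$ are all
    inversions, contrary to \eqref{E:two}.

    If the pattern is $3412$, then $k_1 \equiv k_2$ or $k_3 \equiv k_4$.
    Conjugation by $k \mapsto 1-k$ exchanges these two cases. It is the diagram
    automorphism $s_i \mapsto s_{-i}$, so it preserves smoothness, and we may
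    assume that $k_1 \equiv k_2$. For $j = 3,4$, the pairs $(k_1,k_j)$ and
    $(k_2,k_j)$ are two inversions between the classes of $k_1$ and $k_j$, and by
    \eqref{E:two} there are no others. It follows that $k_3 \not\equiv k_4$, since
    otherwise $(k_1,k_4)$ would be a third inversion alongside $(k_1,k_3)$ and
    $(k_2,k_3)$. It also follows that $k_2 = k_1+n$, and that neither
    $(k_2+n,k_4)$ nor $(k_1-n,k_3)$ is an inversion. Hence
    \begin{equation*}
        k_2 < k_3 < k_4 < k_2+n \qquad\text{and}\qquad
        w(k_1)-n < w(k_3) < w(k_4) < w(k_1).
    \end{equation*}

    These inequalities determine the flattening $u \in \aSym_3$ at the union $P$
    of the three classes. By the first chain, we can number $P$ so that
    $k_1,k_2,k_3,k_4$ become $-3,0,1,2$. By the second, $u(1)$, $u(2)$, $u(-3)$
    are consecutive integers in increasing order. Since $u(3) = u(-3)+6$ and
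    $u(1)+u(2)+u(3) = 6$, we get
    \begin{equation*}
        u = [-1,0,7] = s_0s_2s_1s_0.
    \end{equation*}
    This element has length four and lies above the five reflections $s_0$,
    $s_1$, $s_2$, $s_0s_1s_0$ and $s_0s_2s_0$, again contradicting Proposition
    \ref{P:flatten}(1).
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
    Proposition \ref{P:necessary} shows that (a) implies (b). Corollary
    \ref{C:tower} and Proposition \ref{P:equal} show that (b) implies (c). Lastly,
    (c) implies (a) because smoothness passes from the base and fibre of a
    locally trivial bundle to its total space.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C:partial}]
    An iterated fibre bundle of Grassmannians is smooth, as above. Conversely,
    let $Z \subseteq X_I$ be a smooth Schubert variety, where $I \neq \emptyset$.
    The projection $\pi : X \to X_I$ is locally trivial, and its fibre is a
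    product of finite flag varieties. So $\pi^{-1}(Z)$ is a smooth Schubert
    variety $X(w)$, where $w$ is the longest element of the coset indexing $Z$.
    This means that $w(i+1) > \cdots > w(j)$ for every gap $(i,j)$ of $I$.

    By Propositions \ref{P:necessary} and \ref{P:equal}, $w$ avoids both patterns
    and $X(w) = Y_\Z$. If $(i,j)$ is a gap and $i<k<j$, then $a_k = a_i$ and
    $b_k = b_j$, so the conditions on $L_k$ follow from those on $L_i$ and $L_j$.
    Hence $Y_\Z = \pi^{-1}(Y_I)$, and $Z = Y_I$. The set $I$ is uncrossed by Lemma
    \ref{L:crossed}(1), and Corollary \ref{C:tower} applies.
\end{proof}

\end{document}
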